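# A Hot Chip: An Area Law for On-Chip Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chip is considered in which every cell of a $d$-dimensional grid carries a Gaussian link, and the noise variances obey the heat equation driven by the input powers. For arbitrarily placed heat sinks, the capacity at unlimited power is determined, with and without feedback, up to a factor that depends only on $d$. For a cube cooled through one face, the capacity is proportional to the cooled area rather than to the number of links, and the constant is found exactly in the limit of weak heating. For weakly cooled chips, the temperature itself carries most of the information, and $d=2$ is a critical dimension.

## I. Introduction

The power spent on moving data across a chip turns into heat, and heat raises the noise level. Koch, Lapidoth, and Sotiriadis [1], [2] modeled this by a channel whose noise variance is a weighted sum of past input powers. They proved that the capacity is bounded in the power if the weights decay geometrically or more slowly. Their model is obtained in [2] by lumping the heat equation into a single temperature, so it describes one link.

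If power cannot buy rate, a designer will add links. But the links heat one another, and they share the same heat sinks. The question behind [1] is therefore how much information a whole chip can carry, and how this depends on its size and its cooling. The present paper answers it for the spatially resolved version of the model.

Capacity saturation is also known for noncoherent wireless networks [3], [4]. Thermal networks of wires motivate the cooling codes of [5], where the channel noise does not depend on the temperature. Signaling through temperature has been demonstrated in processors [6], and area bounds on irreversible computation follow from an assumed limit on the heat flux [7]. No limit on flux or temperature is assumed here. We know of no earlier capacity result for links coupled by the heat equation.

### A. Channel Model

The chip is the grid $\mathcal V=\{1,\dots,L\}^d$ with $N=L^d$ cells. Conduction is described by the symmetric stochastic matrix $W$ that has $W(u,v)=1/(4d)$ for neighbors $u\sim v$ and no other off-diagonal entries. In each time step, cell $v$ passes a fraction $g(v)\in[0,1/4]$ of its excess heat to a sink. Let
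$$A=W-\operatorname{diag}(g),\qquad \Gamma=I-A,\qquad G=\sum_v g(v).$$
We assume that $G\ge 1/4$, i.e., that the chip has at least one cell's worth of cooling. The eigenvalues of $\Gamma$ then lie in $(0,5/4]$.

Products, quotients, and functions of vectors are taken componentwise. For inputs $x_1,x_2,\ldots\in\mathbb R^{\mathcal V}$, the time-$k$ noise variances and outputs are
$$\theta_k=\sigma^2\mathbf 1+\alpha\sum_{\ell=1}^{k-1}A^{k-\ell}x_\ell^2, \tag{1}$$
$$Y_k(v)=x_k(v)+\sqrt{\theta_k(v)}\,U_k(v). \tag{2}$$
Here the $U_k(v)$ are IID standard Gaussians, and $\alpha\in(0,1]$ measures the strength of the heating. For $L=1$ this is the channel of [1] with geometric weights.

### B. Capacity

One encoder controls all inputs, and one decoder sees all outputs. The input $X_k$ is a function of the uniform message $M$ and, with feedback, of $Y_1^{k-1}$. The inputs satisfy
$$\frac1n\sum_{k=1}^n \mathsf E\|X_k\|^2\le \sigma^2\,\mathrm{SNR}. \tag{3}$$
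Rates are in nats per time step for the whole chip. We write $C$ and $C_{\rm FB}$ for the suprema, over all SNR, of the capacities without and with feedback.

### C. The Main Results

Let
$$\mathcal E(h)=h^\top\Gamma h=\frac1{4d}\sum_{u\sim v}\big(h(u)-h(v)\big)^2+\sum_v g(v)h(v)^2,$$
where each edge is counted once. With $V(y)=y^2-1-2\log y$, define
$$\Phi=\min_{h>0}\Big\{\frac{\mathcal E(h)}{\alpha}+\sum_vV(h(v))\Big\}. \tag{4}$$
Further define
$$\Lambda=\mathbf 1^\top\Gamma\,\Psi(\Gamma)\,\mathbf 1,\qquad 
\Psi(\lambda)=\begin{cases}\lambda^{-1/7},&d=1,\\ \log(4/\lambda),&d=2,\\ (\log(4/\lambda))^{2/(d+2)},&d\ge3,\end{cases} \tag{5}$$
where $\Psi(\Gamma)$ is the matrix function. Let $\Lambda^\circ,\Psi^\circ$ equal $\Lambda,\Psi$ for $d\le2$. For $d\ge3$, let $\Lambda^\circ$ be given by (5) with $\Psi^\circ(\lambda)=\log(4/\lambda)$ in place of $\Psi$.

**Theorem 1.** *For every $d\ge1$ there is a constant $\kappa_d$ such that, for all $L$, $\alpha$, and $g$ as above,*
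$$\text{i)}\qquad \max\{\Phi/2,\ \Lambda/\kappa_d\}\le C\le C_{\rm FB}\le\kappa_d(\Phi+\Lambda), \tag{6}$$
$$\text{ii)}\qquad C_{\rm FB}\le \Phi/2+\kappa_d\Lambda^\circ. \tag{7}$$

Thus $C$ and $C_{\rm FB}$ are both of order $\Phi+\Lambda$. The rate $\Phi/2$ is achieved by treating heat as noise, and the rate of order $\Lambda$ by using heat as the signal. The quantity $\Lambda$ depends only on the cooling curve $t\mapsto\mathbf 1^\top A^t\mathbf 1$ of the uniformly heated chip.

**Theorem 2 (area law).** *Let $g=1/4$ on the face $v_1=1$ and $g=0$ elsewhere. Then $C_{\rm FB}$ is at most a constant times $L^{d-1}/\sqrt\alpha$. If $L\ge1/\sqrt\alpha$, then $C$ is at least a constant times this quantity. The constants depend only on $d$. Moreover, as $\alpha\to0$ and $L\sqrt\alpha\to\infty$, both $C$ and $C_{\rm FB}$ equal*
$$(c_*+o(1))\frac{L^{d-1}}{\sqrt{4d\alpha}},\qquad c_*=\int_0^1\sqrt{V(y)}\,dy\approx0.93. \tag{8}$$

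In effect, only a skin of depth about $\alpha^{-1/2}$ is useful. In particular, a row of links cooled at one end has a capacity that is bounded both in the power and in the number of links.

The theorems are proved in Sections II and III. Section IV evaluates Theorem 1 for other heat sinks.

## II. Proof of Theorem 1

### A. Preliminaries

We take $\sigma^2=1$. The constants in $\lesssim$, $\asymp$, $O(\cdot)$, and $c>0$ depend only on $d$, unless stated otherwise. We write $w(\mathcal S)=\sum_{v\in\mathcal S}w(v)$.

Functions on $\mathcal V$ are extended to $\mathbb Z^d$ by repeated reflection in the faces. Then $W^t$ acts as convolution with the law $p_t$ of the lazy simple random walk. We use the standard bounds [8], valid for $t\ge1$,
$$p_t(u)\lesssim t^{-d/2}e^{-c|u|^2/t},\qquad W^t(u,v)\lesssim t^{-d/2}+N^{-1}\lesssim W^t(v,v). \tag{9}$$

Let $\nu$ be the spectral measure of $\Gamma$ for the vector $\mathbf 1$. For $\mu>0$ define
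$$G_\mu=\min_h\big\{\mathcal E(h)+\mu\|\mathbf 1-h\|^2\big\}=\int\frac{\lambda\mu}{\lambda+\mu}\,d\nu(\lambda). \tag{10}$$
The minimizer is $h_\mu=\mu(\Gamma+\mu I)^{-1}\mathbf 1=\mathbf 1-(\Gamma+\mu I)^{-1}g$. It satisfies $0<h_\mu\le1$ and increases with $\mu$. The vector $\Gamma h_\mu=\mu(\mathbf 1-h_\mu)$ has sum $G_\mu$.

By (10), $G_\mu$ increases in $\mu$, $G_\mu/\mu$ decreases, and $G_\mu\le\min\{G,\mu N\}$. Since $V(y)\ge(1-y)^2$,
$$\Phi\ge G_\alpha/\alpha\ge G_1\gtrsim G. \tag{11}$$
Also $\Lambda\gtrsim G\gtrsim1$.

The first claim of the next lemma is the classical ground-state inequality. Our use of it follows the capacitary method of Maz'ya [9].

**Lemma 3.** *If $F>0$ and $w=\Gamma F/F\ge0$, then for all $h$ and $\mu$,*
$$\sum_v w h^2\le\mathcal E(h),\qquad \sum_v\min\{w,\mu\}\le2G_\mu .$$

*Proof.* Multiply $2h(u)h(v)\le h(u)^2F(v)/F(u)+h(v)^2F(u)/F(v)$ by $A(u,v)\ge0$ and sum. This gives the first claim. The second follows from $\min\{w,\mu\}\le 2wh_\mu^2+2\mu(1-h_\mu)^2$. ∎

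We work on the length scales $r_j=2^{m_j}$, $j\ge0$, where $m_0\ge10$ is a sufficiently large integer depending only on $d$, and
$$\begin{aligned}d=1:&\quad m_{j+1}=m_j+1, &\mu_j&=r_j^{-7/2},\\ d\ge2:&\quad m_{j+1}=m_j+\lfloor m_j/(d+1)\rfloor, &\mu_j&=r_j^{-d-1}.\end{aligned}$$
Put $\Psi_j=\Psi(\mu_j)$ and $\Psi^\circ_j=\Psi^\circ(\mu_j)$. The ratios $\Psi_{j+1}/\Psi_j$ are bounded and bounded away from $1$, and $\Psi_j\mu_j$ at least halves at each step. The same holds for $\Psi_j^\circ$. Splitting the sums at $\mu_j=\lambda$ gives
$$\sum_j\Psi_j\min\{\lambda,\mu_j\}\asymp\lambda\Psi(\lambda),\qquad \sum_j\Psi_jG_{\mu_j}\asymp\Lambda,\qquad\sum_j\Psi^\circ_jG_{\mu_j}\asymp\Lambda^\circ. \tag{12}$$
Let $J$ be the largest $j$ with $r_j\le L$, or $J=0$ if there is none. From the definitions,
$$\mu_jr_j^d\le 1/r_j,\qquad r_j^{-d-2}\lesssim\Psi_{j+1}\mu_{j+1},\qquad N\Psi_{J+1}\mu_{J+1}\lesssim1. \tag{13}$$

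For a kernel $K$ write $(K*e)_k(v)=\sum_{t\ge0}\sum_uK_t(u)e_{k-t}(v-u)$. The next lemma is a discrete mean-value formula over a heat ball. Its recursion is of the divisible-sandpile type studied by Lucas [10].

**Lemma 4.** *Let $r\ge1$ be an integer and $\delta=r^{-d-2}$. There are kernels $0\le K_t\le p_t$ and $0\le\beta_t\le\delta$, supported on $t\lesssim r^2$, $|u|\lesssim r$, with $\beta_0=0$ and $\sum_{t,u}\beta_t(u)=1$, such that $\chi_k=W\chi_{k-1}+e_k$ for all $k$ implies*
$$\chi=K*e+\beta*\chi. \tag{14}$$

*Proof.* Let $K_0=p_0$. For $t\ge1$ let $\beta_t=\min\{\delta,WK_{t-1}\}$ and $K_t=WK_{t-1}-\beta_t$. Clearly $K_t\le p_t$.

At $t=r^2$ we have $\max K_t\lesssim r^2\delta$. This maximum falls by $\delta$ per step until it is zero. Hence the support in time is as claimed, and $\beta$ has mass one.

Let $|z|/r$ exceed a large constant, and put $F(u)=\delta|u-z|^2$, so that $WF=F+\delta/2$. On $r\le|u|<r+1$, (9) gives $K_t\lesssim r^{-d}$, and hence $K_t\le F$. Induction on $t$, using $K_t=(WK_{t-1}-\delta)^+$, extends $K_t\le F$ to all $|u|\ge r$. Thus $K_t(z)=0$.

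Finally, substituting $e_k=\chi_k-W\chi_{k-1}$ into $K*e$ gives (14). ∎

### B. Upper Bounds

As in [1], we telescope the logarithm of the noise variance and use the duality bound of [11]. However, [1] loses a constant per symbol, which here would be of order $N$. We avoid this loss by writing the log-temperature as the solution of a linear heat equation with a nonnegative source of total mass $3G$. A genie then reveals a sparse random sample of that source.

#### 1) Entropy balance

Fix the SNR and feedback codes achieving a rate $R$. Set $X_k=0$ for $k\le 0$ and $k>n$. Define
$$\psi_k=\theta_k+\alpha X_k^2,\qquad s_k=\log(\psi_k/\theta_k).$$
Then $\theta_k=A\psi_{k-1}+g$. Row $v$ of $A$ dominates row $v$ of $W$ multiplied by $1-2g(v)\ge e^{-3g(v)}$. Hence, for $\psi>0$,
$$\log A\psi\ge\log W\psi-3g\ge W\log\psi-3g. \tag{15}$$

For an integer $T\ge0$, called the *look-ahead*, let
$$\chi^{(T)}_k=\log A^T\psi_k,\qquad f^{(T)}_k=\chi^{(T)}_k-W\chi^{(T)}_{k-1}+3g.$$
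We omit the superscript when $T=0$. Both fields are functions of $(M,Y_1^{k-1})$. Since $A^T\theta_k\ge A\,A^T\psi_{k-1}$, (15) yields
$$f^{(T)}_k\ge\log\frac{A^T\psi_k}{A^T\theta_k}\ge\frac{A^T(\alpha X_k^2)}{A^T\psi_k}\ge0. \tag{16}$$

For a fixed chip and SNR, (3) shows that $\sum_k\mathsf E\|\psi_k-\mathbf 1\|_1$ grows at most linearly in $n$. So $\frac1n\sum_{k\le n}\mathsf E\chi_k^{(T)}$ is bounded, and each of its terms grows at most logarithmically in $n$. We pass to a subsequence on which the finitely many averages used below converge, and write $\langle Z\rangle=\lim\frac1n\sum_{k\le n}\mathsf EZ_k$. The averages of $\chi^{(T)}$ and $f^{(T)}$ are unaffected by fixed time shifts. Put
$$w_T=\langle f^{(T)}\rangle,\qquad \zeta=\langle\alpha X^2/\psi\rangle .$$

**Lemma 5.** *We have $w_T(\mathcal V)=3G$ and, for every $h$,*
$$\sum_vw_Th^2\lesssim\mathcal E(h),\qquad\sum_v\zeta h^2\le\mathcal E(h).$$

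*Proof.* Let $\Xi=\langle\chi^{(T)}\rangle$. Then $w_T=(I-W)\Xi+3g$, which sums to $3G$.

The map $\chi\mapsto\log Ae^\chi$ is convex, so $\Xi\ge\log Ae^\Xi$. Neighboring values of $\Xi$ therefore differ by at most $\log 4d$. By (15),
$$w_T(v)\ge(\log We^\Xi-W\Xi)(v)\gtrsim\sum_{u\sim v}(\Xi(u)-\Xi(v))^2 .$$
In the last step we used that the Jensen gap of a bounded variable is at least a constant times its variance, and that $W(v,v)\ge1/2$. Summation by parts and the Cauchy–Schwarz inequality now give
$$\sum w_Th^2=3\sum gh^2+\frac1{4d}\sum_{u\sim v}(h(u)^2-h(v)^2)(\Xi(u)-\Xi(v))\lesssim\mathcal E(h)+\Big(\mathcal E(h)\sum w_Th^2\Big)^{1/2}.$$
This proves the first inequality.

For $T=0$, convexity gives more precisely $\Xi\ge\langle s\rangle+\log Ae^\Xi$. With $F=e^\Xi$ we get $AF/F\le e^{-\langle s\rangle}\le\langle e^{-s}\rangle=1-\zeta$, and Lemma 3 applies. ∎

Since $\log(1+y)\le yh^2+V(h)$ for $h>0$, Lemma 5 implies
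$$\sum_v\log(1+\zeta(v)/\alpha)\le\Phi. \tag{17}$$

#### 2) A partition of the chip

A *level-$j$ cube* is a dyadic cube $Q$ of side $r_j$ that meets $\mathcal V$. Let $Q^*\subset\mathbb Z^d$ be the concentric cube whose side is a large constant times $r_j$. The constant is chosen so that $Q^*$ contains every site involved in the constructions below. For each $j\le J$, the cubes $Q^*$ cover each cell $O(1)$ times, counting mirror images.

Call $Q$ *quiet* if $h_{\mu_j}\ge1/2$ and $g\le1/r_j$ throughout $Q^*$. If $Q$ is not quiet, then the part of $\mathcal E(h_{\mu_j})+\mu_j\|\mathbf 1-h_{\mu_j}\|^2$ that lies in $Q^*$ is $\gtrsim\mu_jr_j^d$. Indeed, one of three cases occurs:

- $h_{\mu_j}\le3/4$ throughout $Q^*$, and the second term gives the claim.
- $h_{\mu_j}$ changes by $1/4$ along a path of length $O(r_j)$, which costs $\gtrsim1/r_j$.
- $gh_{\mu_j}^2\ge1/(4r_j)$ at some site.

By (13), the last two cases also give the claim. So the level-$j$ cubes that are not quiet have total volume $\lesssim G_{\mu_j}/\mu_j$.

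Start with the level-$J$ cubes. Keep a cube if it is quiet or has level $0$. Otherwise split it into cubes of the next lower level, and repeat. The kept cubes partition $\mathcal V$. The volume bound, (12), and (13) give
$$\sum_{Q\text{ kept}}r_Q^{-2}\lesssim\sum_{j<J}\Psi_{j+1}G_{\mu_{j+1}}+Nr_J^{-d-2}\lesssim\Lambda, \tag{18}$$
where $r_Q$ is the side of $Q$. Lemma 5 with $h=h_{\mu_j}$ gives, for every $T$,
$$\sum_{Q\text{ kept, level }j}w_T(Q^*)\lesssim G_{\mu_j}. \tag{19}$$
For $j=0$ we used $w_T(\mathcal V)=3G\lesssim G_{\mu_0}$ instead.

Each kept cube is assigned a look-ahead $T$, specified below. On that cube, the receiver's target is $\chi^\circ=W^T\chi^{(T)}$.

#### 3) Side information

The receiver is given two things, neither of which is fed back.

- Thermometer readings $Y'_k=\sqrt{\psi_k}\,U_k'$, with fresh IID standard Gaussians $U'_k(v)$.
- Counts $\Pi=(\Pi_1,\dots,\Pi_n)$. Given $(M,Y_1^n)$, these are independent of each other and of $Y'$, and the law of $\Pi_k$ depends only on $(M,Y_1^{k-1})$.

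From $\Pi_1^k$ and $Y'_1,\dots,Y'_{k-1}$ the receiver forms an estimate $\hat\chi_k=\chi^\circ_k+\varepsilon_k$ that satisfies
$$\mathsf E[e^{-\varepsilon_k(v)}\mid M,Y_1^n]=1. \tag{20}$$
The estimate uses a bounded stretch of the past. We prepend that many silent steps to the code and use $\hat\chi=0$ during them. This does not affect rates.

Let $\rho(v)=1+\zeta(v)/\alpha$ where $T=0$, and $\rho(v)=1$ elsewhere. Apply the duality bound to $I(M;Y,Y',\Pi)$ with the following output law. The counts $\Pi$ have their true marginal. Given $\Pi$ and the past, $Y_k(v)$ and $Y'_k(v)$ are independent centered Gaussians of variances $\rho e^{\hat\chi}$ and $e^{\hat\chi}$.

Under the true law, given $M$, $\Pi_1^k$, and the past outputs and readings, the pair $(Y_k,Y_k')$ still has the law $\mathcal N(X_k,\theta_k)\times\mathcal N(0,\psi_k)$. Hence, even with feedback,
$$I(M;Y_1^n)\le I(\Pi;M,Y_1^n)+\sum_{k,v}\mathsf E\Big[D\big(\mathcal N(X,\theta)\,\|\,\mathcal N(0,\rho e^{\hat\chi})\big)+D\big(\mathcal N(0,\psi)\,\|\,\mathcal N(0,e^{\hat\chi})\big)\Big].$$

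Put $\varphi(z)=e^z-1-z$. By (20), the two divergences have the expectations
$$\tfrac12\mathsf E\big[\log\rho+s+\varepsilon+\chi^\circ-\chi+(\theta+X^2)e^{-\chi^\circ}/\rho-1\big]\quad\text{and}\quad\tfrac12\mathsf E\big[\varepsilon+\varphi(\chi-\chi^\circ)\big].$$
Where $T=0$ we have $\chi^\circ=\chi$ and $\langle(\theta+X^2)/\psi\rangle\le\rho$. Elsewhere we use $\theta\le\psi$. Fano's inequality, (17), and $\langle s\rangle\le w_0$ then give
$$R\le\frac\Phi2+\frac{3G}2+\varlimsup_n\frac{I(\Pi;M,Y_1^n)}n+\sum_v\langle\varepsilon(v)\rangle+\sum_{v:\,T>0}\big\langle\varphi(\chi-\chi^\circ)+X^2e^{-\chi^\circ}\big\rangle(v). \tag{21}$$

#### 4) Two estimators

Fix a kept cube $Q$ of level $j$ and side $r$, and let $\delta=r^{-d-2}$. We write $\chi^\circ$ as a sum of known terms and terms of two kinds. These are estimated with independent randomness, so (20) can be checked term by term.

*Thermometer terms* have the form $\mathsf B*\chi$, where $\mathsf B\le\delta$ is a probability kernel of spatial range $O(r)$ with $\mathsf B_0=0$. We estimate them by $\mathsf B*\log Y'^2$ plus the constant that enforces (20).

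After identifying mirror images, the error is a constant plus $\sum_i\pi_i\xi_i$. Here the $\xi_i$ are IID copies of $\log U^2-\mathsf E\log U^2$, the weights $\pi_i$ sum to one, and $\pi_i\lesssim\delta\max\{1,r/L\}^d$. For large $m_0$ all $\pi_i\le1/4$. The mean error is therefore
$$\sum_i\log\mathsf Ee^{-\pi_i\xi_i}\lesssim\sum_i\pi_i^2\lesssim\delta .$$
Summed over $Q$, this is $O(r^{-2})$.

*Source terms* have the form $\mathsf K*\mathsf f$, where $\mathsf K\ge0$ and $\mathsf f_k\ge0$ is a function of $(M,Y_1^{k-1})$. We use a Poisson version of Maurey's sampling method [12]. Choose $a>0$ with $a\mathsf K\le1/2$. At each required site, reveal a Poisson count $\Pi_k(u)$ of mean $\mathsf f_k(u)/a$. The estimate is $(-\log(1-a\mathsf K))*\Pi$.

The Poisson generating function gives (20) exactly. Since $0\le-\log(1-y)-y\le y^2$ on $[0,1/2]$,
$$0\le\mathsf E[\varepsilon\mid M,Y_1^n]\le a\,\mathsf K^2*\mathsf f. \tag{22}$$
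Comparison with a geometric law shows that a count of mean $m$ has entropy at most
$$m\log(1/\tau)+2\tau,\qquad 0<\tau\le1/2. \tag{23}$$
With $\tau=\delta$, the counts carry information at a rate $\lesssim a^{-1}\langle\mathsf f\rangle(Q^*)\log r+r^{-2}$.

Different samples are conditionally independent, so $I(\Pi;M,Y_1^n)$ is at most the sum of their informations. The *cost* of a term is its information rate plus its mean error summed over $Q$.

#### 5) Cubes without look-ahead

We claim that for $T=0$ the total cost of $Q$ is
$$\lesssim\Psi_j^\circ\,w_0(Q^*)+r^{-2}. \tag{24}$$

Let $d\ge2$. By Lemma 4, $\chi=K*(f-3g)+\beta*\chi$. Sample $f$ with $a=1/2$. Since $\sum_{t,u}K_t(u)^2\lesssim\log r$ by (9), the claim follows.

Let $d=1$. Let $K^{(m)},\beta^{(m)}$ be the kernels of Lemma 4 for radius $2^m$. Put $\bar\beta^{(m)}=\beta^{(0)}*\dots*\beta^{(m-1)}$, with $\bar\beta^{(0)}$ the identity. This probability kernel is $\lesssim8^{-m}$ and is supported on $t\lesssim4^m$, $|u|\lesssim2^m$. Iterating (14),
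$$\chi=\sum_{m=0}^{m_j}K^{(m)}*\bar\beta^{(m)}*(f-3g)+\bar\beta^{(m_j+1)}*\chi .$$
The last term is a thermometer term. In term $m$, sample $\bar\beta^{(m)}*f$ with $a=2^{-m/2-1}$. The squares of $K^{(m)}$ sum to $O(2^m)$, so the summed error is $\lesssim2^{m/2}w_0(Q^*)$.

This sample can be generated from a Poisson sample $\Pi^0$ of mean $f/a$ by displacing each point independently according to $\bar\beta^{(m)}$. Tile space-time by rectangles of duration $4^m$ and width $2^m$. Let $Z$ list the numbers of points of $\Pi^0$ in the tiles. Then
$$I(\Pi;M,Y_1^n)\le H(Z)+I(\Pi;\Pi^0\mid Z).$$
The law of each displaced point is within relative entropy $O(1)$ of the uniform law on an enlarged tile. So the second term is $O(1)$ per point.

Points arrive at a rate $\lesssim 2^{m/2}w_0(Q^*)$, and tiles at a rate $\lesssim r8^{-m}$. By (23) with $\tau=16^{m-m_j}/2$, term $m$ costs
$$\lesssim2^{m/2}(1+m_j-m)\,w_0(Q^*)+2^mr^{-3}.$$
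Summing over $m$ gives (24), because $\Psi_j=r^{1/2}$.

Now take $T=0$ on all cubes. Inserting (24) into (21) and using (18), (19), and (12) proves (7). For $d\le2$ this also proves the upper bound in (6).

#### 6) Look-ahead for $d\ge3$

Keep $T=0$ if $j=0$ or $\log r_j\le1/\alpha$. We have $G_{\mu_j}\le G_\alpha(1+\mu_j/\alpha)$, and $\log r_j$ grows geometrically. By (11), these levels contribute, apart from (18),
$$\lesssim G_\alpha\sum_j(1+\mu_j/\alpha)\log r_j\lesssim G_\alpha/\alpha\le\Phi ,$$
where the sum is over these levels only.

On the other levels take $T=\lceil\max\{1/\alpha,\Psi_j\}\rceil$. For large $m_0$ we have $T\le r/8$. These cubes are quiet, so
$$\tfrac34W^T(u,\cdot)\le A^T(u,\cdot)\le W^T(u,\cdot)\quad\text{for $u$ within distance $T$ of $Q\cap\mathcal V$}. \tag{25}$$

Define
$$\eta=\chi^{(T)}-W^T\chi+3\sum_{t<T}W^tg .$$
Iterating (15) gives $\eta\ge0$. Since $\chi_k^{(T)}\le\chi_{k+T}$, we also have $\langle\eta\rangle\le\sum_{t<T}W^tw_0$. Lemma 4, applied to $\chi^{(T)}$, gives
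$$\chi^\circ=(W^TK)*f^{(T)}+(W^T\beta)*\eta+(W^{2T}\beta)*\chi+\text{known terms}. \tag{26}$$

The third term is a thermometer term. Sample the second with $a=\delta^{-1/2}$. Its cost is
$$\lesssim\sqrt\delta\,T\,w_0(Q^*)\log r+r^{-2}\lesssim w_0(Q^*)+r^{-2}.$$
Sample the first with $a=cT^{d/2}$, which is allowed because $W^TK_t\le p_{T+t}\lesssim T^{-d/2}$. Its information rate is
$$\lesssim T^{-d/2}w_T(Q^*)\log r+r^{-2}\lesssim\Psi_jw_T(Q^*)+r^{-2}.$$
By (18), (19), and (12), these contributions sum to $O(\Lambda)$.

Three contributions remain. We bound them jointly for all cubes having the same value of $T$. Let $\mathcal U$ be the set of cells with an image in one of the corresponding cubes $Q^*$.

*The sampling error of the first term in (26).* By (22) and (9), its average at $v$ is
$$\lesssim\sum_{t\ge0}T^{d/2}(T+t)^{-d/2}\,\big(W^{T+t}(w_T1_{\mathcal U})\big)(v).$$
Since $d\ge3$, the sum over $v$ is $\lesssim Tw_T(\mathcal U)$.

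*The term $X^2e^{-\chi^\circ}$ in (21).* Jensen's inequality gives $e^{-\chi^\circ}\le W^T(1/A^T\psi)$. By the symmetry of $W$, (25), and (16), the total is at most $\frac4{3\alpha}w_T(\mathcal U)\lesssim Tw_T(\mathcal U)$.

*The term $\varphi(\chi-\chi^\circ)$ in (21).* Let $z_{uv}=\chi(v)-\chi^{(T)}(u)$. By convexity, the total is at most the sum of
$$\Delta(u)=\sum_vW^T(u,v)\varphi(z_{uv})$$
over the cells $u$ covered by (25). We have $\sum_vA^T(u,v)e^{z_{uv}}=1$ and $e^z\le2\varphi(z)+2$. Also $\mathbf 1-A^T\mathbf 1=\sum_{t<T}A^tg\le\sum_{t<T}W^tg$. Therefore, by (25),
$$\Delta(u)=\sum_v(W^T-A^T)(u,v)e^{z_{uv}}+(\chi^{(T)}-W^T\chi)(u)\le\tfrac12\Delta(u)+\eta(u).$$
Thus $\Delta\le2\eta$, and the averaged total is $\lesssim Tw_0(\mathcal U)$.

Let $j$ be the lowest level in the group. Since $h_\mu$ increases with $\mu$, we have $h_{\mu_j}\ge1/2$ on $\mathcal U$. By Lemma 5, the three contributions are $\lesssim TG_{\mu_j}$.

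For the group with $T=\lceil1/\alpha\rceil$ we have $\mu_j\le e^{-1/\alpha}\le\alpha$, so the bound is $\lesssim G_\alpha/\alpha\le\Phi$. For every other group $T\le2\Psi_j$, so these bounds sum to $O(\Lambda)$. This proves the upper bound in (6).

### C. Lower Bounds

Feedback is not used. We send bounded inputs in blocks of length $n_0$. After each block, the transmitter stays silent for a fixed time, independent of $n_0$, that suffices to ensure $\theta\le2$. It then sends one symbol with $\alpha X^2=2-\theta$. The same symbol precedes the first block.

Every block now starts from the same temperature, so the blocks form a memoryless channel. Hence $C\ge\varlimsup I(X_1^{n_0};Y_1^{n_0})/n_0$. Within a block, $\theta$ is at most $2$ plus the contribution of that block's inputs.

#### 1) Heat as noise

The minimizer $h$ of (4) satisfies $\Gamma h=\alpha(1/h-h)$. At a maximum of $h$ we have $\Gamma h\ge0$, so $h\le1$. Multiplying the equation by $h$ and summing gives $\Phi=-2\sum_v\log h(v)$.

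Use independent centered inputs of variance $\Theta(1/h-h)$, for a constant $\Theta>0$. Then
$$\mathsf E\theta_k\le2+\Theta\sum_{t\ge0}A^t\Gamma h=2+\Theta h .$$
The noise at $(k,v)$ is uncorrelated with $X_k(v)$. Bounding the conditional entropy of $X_k(v)$ by way of its linear estimate gives
$$I(X_k(v);Y_k(v))\ge\frac12\log\Big(1+\frac{\Theta(1/h-h)}{2+\Theta h}\Big)(v)-\epsilon,$$
where $\epsilon$ is the relative entropy of the input law from the Gaussian law of the same variance. Truncated Gaussians make $\epsilon$ arbitrarily small. Summing over the independent inputs and letting $\Theta\to\infty$ gives $C\ge\Phi/2$.

By (11), $C\gtrsim G$. It therefore remains to show that $C\ge c\Lambda-O(G)$.

#### 2) Heat as signal: choosing the sites

We use rare heat pulses, in the spirit of flash signaling on intensity channels [13], superposed over all scales. For $j\le J$ let
$$b_j=\sqrt{\Psi_j},\qquad q_j=b_j\Gamma h_{\mu_j},\qquad h=\sum_{j\le J}b_jh_{\mu_j},\qquad q=\Gamma h=\sum_{j\le J}q_j.$$
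Then $0\le q_j\le b_j\mu_j$. Since $\sum_jb_j\mu_j/(\lambda+\mu_j)\lesssim\sqrt{\Psi(\lambda)}$, we have $\mathcal E(h)\lesssim\Lambda$.

A pulse of layer $j$ has a relative size $a_j$. It is observed at the delays $\mathcal T_j$ and tested at the level $\tau_j$:

| | $t_j$ | $\mathcal T_j$: odd integers in | $a_j$ | $\tau_j$ |
|---|---|---|---|---|
| $d=1$ | $r_j^2$ | $[t_j/4,t_j]$ | $r_j^{-1/2}$ | $10^{-3}$ |
| $d=2$ | $r_j$ | $[1,t_j]$ | $1$ | $1/r_j$ |
| $d\ge3$ | $4\lceil\Psi_j\rceil$ | $[t_j/4,t_j]$ | $t_j^{d/2}$ | $1/r_j$ |

Put $S_j=a_j^2\sum_{t\in\mathcal T_j}t^{-d/2}$. In each case $\tau_j\le10^{-3}$, $t_j\lesssim L^2$, $a_jt^{-d/2}\lesssim1$ on $\mathcal T_j$, and
$$S_j\asymp\log\frac1{\tau_j}\asymp a_j\Psi_j,\qquad a_jt_j^2\mu_j\lesssim\tau_j,\qquad\frac{\mu_j}{a_j}\le\tau_j,\qquad\sum_j\Psi_j\mu_jt_j\lesssim1. \tag{27}$$

Give the pair $(j,u)$ the *weight* $b_jq_j(u)\le\Psi_j\mu_j$. By (12) and (13), the total weight is $\sum_{j\le J}\Psi_jG_{\mu_j}\ge c\Lambda-O(1)$. For a large constant $\kappa$, call the pair *good* if
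$$\text{(a)}\ h(u)\le\kappa b_j,\qquad\text{(b)}\ (A^{t_j}\mathbf 1)(u)\ge\tfrac12,\qquad\text{(c)}\ \sum_{t=1}^{2t_j}(A^tq)(u)\le\kappa t_jb_j\mu_j .$$

The pairs violating (a) have weight at most $\sum_{j,u}q_j(u)h(u)/\kappa=\mathcal E(h)/\kappa\lesssim\Lambda/\kappa$.

Since $\mathbf 1^\top(\mathbf 1-A^t\mathbf 1)\le tG$, at most $2t_jG$ cells violate (b) in layer $j$. By (27), these pairs have total weight $O(G)$.

For (c), note that $\sum_{i>j}q_i\lesssim b_j\mu_j$. Let
$$F=\frac1{2t_j}\sum_{t=1}^{2t_j}A^t\sum_{i\le j}b_ih_{\mu_i}.$$
Then $0<F\lesssim b_j$ and $\Gamma F\ge0$. A violation of (c) forces $(\Gamma F/F)(u)\ge\kappa'\mu_j$, where $\kappa'\asymp\kappa$. By Lemma 3, at most $2G_{\kappa'\mu_j}/(\kappa'\mu_j)$ cells violate (c). By (10), (12), and (5), the weight of these pairs is at most
$$\frac2{\kappa'}\sum_j\Psi_jG_{\kappa'\mu_j}\lesssim\int\frac\lambda{\kappa'}\Psi\Big(\frac\lambda{\kappa'}\Big)d\nu(\lambda)\lesssim\frac{\Lambda}{\sqrt{\kappa'}} .$$

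We fix $\kappa=\kappa(d)$ so that the good pairs have weight at least $c\Lambda-O(G)$.

#### 3) Heat as signal: detection

Let $\kappa_1\ge1$ be a constant chosen below. For each even time $k$ and each good pair $(j,u)$, draw an independent bit $B_{k,j,u}$ that equals one with probability
$$p=\frac{q_j(u)}{\kappa_1a_jb_j}\le\tau_j .$$
Send $X_k(u)\ge0$ with $\alpha X_k(u)^2=\sum_j\kappa_1a_jb_jB_{k,j,u}$, and send zero at odd times. Thus $\alpha\mathsf EX_k^2\le q$, whatever the value of $\kappa_1$.

Order the bits by time, breaking ties arbitrarily. Fix one bit $B$ whose observation window lies in the block, and shift its time to $0$. Let $\mathcal F$ denote the earlier bits. By the chain rule, it suffices to prove
$$I(B;Y\mid\mathcal F)\gtrsim b_jq_j(u). \tag{28}$$

For $t\in\mathcal T_j$ we have $Y_t^2=\theta_tU_t^2$ and
$$\theta_t(v)=\theta_t^0(v)+B\kappa_1a_jb_jA^t(u,v)+\theta_t^1(v).$$
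Here $\theta^0$ is determined by $\mathcal F$, and $\mathsf E\theta^0_t\le2+h$. The term $\theta^1$ is due to later bits. It is independent of $(\mathcal F,B)$ and satisfies $\mathsf E\theta_t^1\le\sum_{i=1}^tA^iq$.

Let $\mathcal S$ be the set of $(t,v)$ with $t\in\mathcal T_j$ and $\theta_t^0(v)\le32(2+\kappa)b_j$. Put $\omega_t(v)=a_jA^t(u,v)$. By (9), $\omega\lesssim1$ and $\sum_{\mathcal S}\omega^2\lesssim S_j$. We claim that, with probability at least $3/4$,
$$\sum_{\mathcal S}\omega^2\gtrsim S_j. \tag{29}$$

By (b), the measure $A^t(u,\cdot)$ has mass at least $1/2$. By Chebyshev's inequality, at most $1/8$ of mass lies farther than $2\sqrt t$ from $u$. By (a) and $A^th\le h$, the expected mass outside $\mathcal S$ is at most $1/32$.

Average over $t\in\mathcal T_j$ with weights proportional to $t^{-d/2}$. By Markov's inequality, with probability at least $3/4$ the average mass that lies in $\mathcal S$ and within distance $2\sqrt t$ of $u$ is at least $1/4$. The Cauchy–Schwarz inequality, first in $v$ and then in $t$, gives (29).

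Condition on a value of $\mathcal F$ for which (29) holds, and consider the statistic
$$Z=\sum_{\mathcal S}\omega\,\frac{Y^2-\theta^0}{b_j}=Z_0+BZ_1+Z_2,$$
where
$$Z_0=\sum_{\mathcal S}\frac{\omega\theta^0}{b_j}(U^2-1),\qquad Z_1=\kappa_1\sum_{\mathcal S}\omega^2U^2,\qquad Z_2=\sum_{\mathcal S}\frac{\omega\theta^1}{b_j}U^2 .$$
By (c) and (27),
$$\mathsf EZ_2\le\frac{a_j}{b_j}\sum_{t\le t_j}\sum_{i=1}^t(A^{t+i}q)(u)\le\kappa a_jt_j^2\mu_j\lesssim\tau_j .$$

For coefficients $e_i\ge0$, the chi-square inequality of [14] states that
$$\Pr\Big(\Big|\sum_ie_i(U_i^2-1)\Big|\ge2\|e\|_2\sqrt x+2\|e\|_\infty x\Big)\le2e^{-x}.$$
Apply it to $Z_0$ with $x=\log(4/\tau_j)\asymp S_j$, and apply Markov's inequality to $Z_2$. We obtain a constant $y$, independent of $\kappa_1$, such that
$$\Pr(|Z_0|\ge yS_j)\le\tau_j/2,\qquad\Pr(Z_2\ge yS_j)\le\tau_j/2 .$$
Since $\mathsf EZ_1^2\le3(\mathsf EZ_1)^2$, the Paley–Zygmund inequality gives $\Pr(Z_1\ge\mathsf EZ_1/2)\ge1/12$. By (29), we can fix $\kappa_1$ so that $\mathsf EZ_1/2\ge3yS_j$.

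The event $\{Z\ge2yS_j\}$ now has probability at least $1/24$ given $B=1$, and at most $\tau_j$ given $B=0$. Its overall probability is thus at most $2\tau_j$. The mutual information between $B$ and the indicator of this event is therefore at least
$$\frac p{24}\log\frac1{48e\tau_j}\gtrsim pS_j\asymp b_jq_j(u),$$
where we used $\tau_j\le10^{-3}$ and (27). This proves (28).

Summing (28) over the bits and letting $n_0\to\infty$ gives $C\ge c\Lambda-O(G)$. The proof of Theorem 1 is complete. ∎

## III. Proof of Theorem 2

For $\mu\le1$, the choice $h(v)=\min\{1,(v_1-1)\sqrt\mu\}$ in (10) gives $G_\mu\lesssim L^{d-1}\sqrt\mu$. Since $\sum_j\Psi_j^\circ\sqrt{\mu_j}<\infty$, (12) yields $\Lambda^\circ\lesssim L^{d-1}$. By Theorem 1,
$$\Phi/2\le C\le C_{\rm FB}\le\Phi/2+O(L^{d-1}).$$

It remains to evaluate $\Phi$, which we do by the usual surface-tension calculation [15]. Put $\xi=(4d\alpha)^{-1/2}$. Differences parallel to the cooled face only increase (4). Hence $\Phi=L^{d-1}\Phi_1$, where
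$$\Phi_1=\min_{h>0}\Big\{d\xi^2h_1^2+\xi^2\sum_{i<L}(h_{i+1}-h_i)^2+\sum_{i\le L}V(h_i)\Big\}.$$

Let $y:(0,\infty)\to(0,1)$ solve $y'=\sqrt{V(y)}$ with $y(0+)=0$. Then $\int_0^\infty y'^2=\int_0^\infty V(y)=c_*$. Take $h_i=y(i/\xi)$. The Cauchy–Schwarz inequality and the monotonicity of $V(y(\cdot))$ give
$$\Phi_1\le\xi\Big(2c_*+d\int_0^{1/\xi}y'^2\Big). \tag{30}$$
This is $O(\xi)$ in general, and it is $(2c_*+o(1))\xi$ as $\alpha\to0$.

Conversely, the minimizer satisfies $h\le1$, and $V$ decreases on $(0,1]$. Therefore
$$\xi^2(h_{i+1}-h_i)^2+V(h_i)\ge2\xi\int_{h_i}^{h_{i+1}}\sqrt V .$$
With $h_{\max}=\max_ih_i$, it follows that
$$\Phi_1\ge\max\Big\{d\xi^2h_1^2,\ \ LV(h_{\max}),\ \ 2\xi\int_{h_1}^{h_{\max}}\sqrt V\Big\}. \tag{31}$$

If $L\ge1/\sqrt\alpha$, then (31) gives $\Phi_1\gtrsim\xi$. To see this, distinguish whether $h_1\ge1/2$, or $h_{\max}\le3/4$, or neither. If $\xi\to\infty$ and $L/\xi\to\infty$, then (30) and (31) force $h_1\to0$ and $h_{\max}\to1$. Hence $\Phi_1=(2c_*+o(1))\xi$, and (8) follows. ∎

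## IV. Beyond the Area Law

Two examples show how the heat-borne term $\Lambda$ can dominate.

**Example 1 (uniform cooling).** Let $g\equiv\epsilon$ with $1/(4N)\le\epsilon\le1/4$. Then $\Gamma\mathbf 1=\epsilon\mathbf 1$ and $\Phi=N\log(1+\epsilon/\alpha)$. By Theorem 1,
$$\frac CN\asymp\frac{C_{\rm FB}}N\asymp\log\Big(1+\frac\epsilon\alpha\Big)+\begin{cases}\epsilon^{6/7},&d=1,\\ \epsilon\log(1/\epsilon),&d=2,\\ \epsilon\,(\log(1/\epsilon))^{2/(d+2)},&d\ge3.\end{cases}$$
For fixed $\alpha$ and $\epsilon\to0$, the capacity exceeds $\Phi/2$ by an unbounded factor. That factor is a power of $1/\epsilon$ for $d=1$ and at most logarithmic for $d\ge2$.

Among all layouts with a given $G$, uniform cooling is optimal up to a constant factor. Indeed, a constant $h$ in (4) gives $\Phi\le N\log(1+G/(N\alpha))$. Also, $G_\mu\le\min\{G,\mu N\}$ and (12) give $\Lambda\lesssim G\Psi(G/N)$.

**Example 2 (a single contact).** Let $g=1/4$ at one cell $o$ and $g=0$ elsewhere. Solving for $h_\mu(o)$ gives
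$$G_\mu=\Big(4+\sum_{t\ge0}(1+\mu)^{-t-1}W^t(o,o)\Big)^{-1}.$$
By (9), for $\mu\le1/2$ this is of the order of the minimum of $\mu N$ and, respectively, $\sqrt\mu$, $1/\log(1/\mu)$, or $1$, for $d=1$, $d=2$, or $d\ge3$. Moreover $\Phi\le1/(4\alpha)$. For fixed $\alpha$ and all large $L$, (12) and Theorem 1 give
$$C\asymp C_{\rm FB}\asymp\begin{cases}1,&d=1,\\ \log\log L,&d=2,\\ (\log L)^{2/(d+2)},&d\ge3,\end{cases}$$
with constants that may here depend on $\alpha$. Thus a single contact supports a capacity that is unbounded in the number of links if and only if $d\ge2$.

Theorem 1 does not give the exact constant when $\Lambda$ dominates, nor does it decide whether feedback changes that constant.
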